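\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\newcommand{\cC}{\mathscr C}
\newcommand{\cCexp}{\cC^{\mathrm{exp}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\VG}{\mathrm{VG}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\ac}{\overline{\mathrm{ac}}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\WW}{\mathbb W}
\newcommand{\Aff}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rk}{rk}
\newtheorem{thm}{Theorem}[subsection]
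\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Approximate suprema up to a constant]{Approximate suprema of motivic exponential functions up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the parametric supremum of a non-negative function of motivic exponential class is approximated by a function of the same class up to a constant factor, independent of the local field. This removes the power of the residue field cardinality from a theorem of Cluckers, Gordon and Halupczok. With roots of such functions, the factor can be taken to be $1+\eps$. These results hold in large residue characteristic, and at the remaining primes when the ramification is bounded. We prove that they fail for unbounded ramification. We also approximate $L^s$-norms for every $s$, and deduce transfer principles for $L^s$-integrability and $L^s$-convergence.
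\end{abstract}

\maketitle

\section{Introduction}

Functions of motivic exponential class, or $\cCexp$-functions, are complex valued functions given by a single expression on all non-Archimedean local fields $F$ of zero or large characteristic. Their class is stable under integration \cite{CL,CH}, but not under suprema. The core result of Cluckers, Gordon and Halupczok \cite[Theorem 2.1.3]{CGH} is a substitute. For every $\cCexp$-function $H(w,x)$ there is a $\cCexp$-function $G(x)$ such that
\[
\sup_w|H(w,x)|^2\le G(x)\le q_F^{\,a+\ord_F(c)}\sup_w|H(w,x)|^2
\]
whenever the supremum is finite. Here $q_F$ is the cardinality of the residue field, and the integers $a$ and $c\geq 1$ depend only on $H$.

This describes the growth of the supremum in $x$, but it loses a power of $q_F$. For an exponential sum, the loss can be the whole difference between square root cancellation and the trivial bound. Cluckers, Glazer and Hendel \cite[Theorem 3.1]{CGlH} obtained a constant factor, in large residue characteristic, for \emph{formally non-negative} functions. These form a semiring in which no additive characters occur and in which cancellation is excluded by construction. An analogue for real power-constructible functions is proved in \cite{BSV}.

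In this paper we replace $q_F^a$ by a constant for all $H$. The factor $q_F^{\ord_F(c)}$ matters only at the finitely many primes dividing $c$. We remove it as well when the ramification is below any prescribed bound. One would like a single constant for all fields, and we show that this is impossible. It is remarked in \cite[Section 3]{CGlH} that the improvement obtained there does not extend to general motivic functions. There is indeed an obstruction for functions that change sign (Remark \ref{rem:sharp}), but non-negativity of the values turns out to be enough. In particular, the improvement extends to $|H|^2$.

The power of $q_F$ in \cite{CGH} comes from replacing a maximum over the residue field by a sum. We use averages instead, over the parts of a definable partition. On each part, Deligne's Riemann Hypothesis implies that the maximum is bounded by a constant times the average. For the $2\kappa$-th power of the function, this constant grows only polynomially in $\kappa$, which leads to the factor $1+\eps$. Since all means on a part are comparable, the method also handles $L^s$-norms. This shows that $L^s$-convergence is a $\cCexp$-condition for every $s\ge1$, as predicted in \cite{CGH} after Theorem 3.2.1, where $s=2$ and $s=\infty$ are treated.

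The rest of this section fixes notation and recalls the model theory we need. Section \ref{sec:sup} states the results on suprema and norms, and proves the positive ones. Section \ref{sec:lim} concerns limits. Section \ref{sec:ram} gives the counterexample for unbounded ramification.

\subsection{Summary of the results}
The results marked with $^\star$ carry the main work.

\smallskip
\noindent
\begin{tabular}{@{}ll}
Suprema up to a constant & Theorem \ref{thm:sup}\\
Suprema up to $1+\eps$ & Theorem \ref{thm:eps}$^\star$\\
No constant for unbounded ramification & Theorem \ref{thm:ram}$^\star$\\
$L^s$-integrability and $L^s$-norms & Theorems \ref{thm:Ls}, \ref{thm:gen}$^\star$\\
$L^s$-convergence and transfer & Theorem \ref{thm:conv}, Corollary \ref{cor:trans}
\end{tabular}

\subsection{Basic definitions}
We use the framework of \cite[Section 1.2]{CGH}. A local field $F$ comes with a uniformizer $\varpi$. We write $\cO$ and $\cM$ for its valuation ring and maximal ideal, $k$ for its residue field, $q=\#k$, and $p_F$ for the characteristic of $k$. Put $e_F=\ord_F(p_F)$, which is $\infty$ in positive characteristic. The phrase ``for $F\in\Loc_{\gg1}$'' means: for all $F$ of characteristic zero or of sufficiently large characteristic.

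Definable means definable without parameters in the generalized Denef--Pas language. This language has sorts $\VF$, $\VG$ and $\RF_n=\cO/n\cM$, with $\RF=\RF_1$, and it has the maps $\ord$ and $\ac_n(x)=\varpi^{-\ord x}x \bmod n\cM$. We write $\RF_*^*$ for an unspecified finite product of residue rings, and use $\RF^*$ and $\VG^*$ similarly. We use the Haar measure with $\Vol(\cO)=1$ on $\VF$ and the counting measure on the other sorts.

For a definable set $X$, the ring $\cC(X)$ is generated by the constants $(1-q^a)^{-1}$ with $a\in\ZZ\setminus\{0\}$, the functions $\alpha$ and $q^\alpha$ with $\alpha\colon X\to\VG$ definable, and the functions $\#Y_x$ with $Y\subset X\times\RF_*^*$ definable. Let $\psi$ run over the characters of $F$ that are trivial on $\cM$ and nontrivial on $\cO$. The ring $\cCexp(X)$ is generated by $\cC(X)$ and the sums $\sum_{y\in Y_x}\psi(g(x,y)+v(x,y)/n)$, with $g\colon Y\to\VF$ and $v\colon Y\to\RF_n$ definable. It is stable under complex conjugation. By taking products and disjoint unions of the sets $Y$, every $H\in\cCexp(X)$ can be written as
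\begin{equation}\label{eq:form}
H(x)=\sum_{y\in Y_x}u(x,y)\,\psi\bigl(g(x,y)+v(x,y)/n\bigr),
\end{equation}
where $u(x,y)$ depends only on $q$ and on the value of a definable map $\tau\colon Y\to\VG^*$.

A \emph{$\cCexp$-locus} is the zero set of a $\cCexp$-function, and a \emph{$\cCexp$-condition} is a condition that defines such a locus. We omit the indices $F$ and $\psi$. Unless we say otherwise, statements are meant for all $F\in\Loc_{\gg1}$ and all $\psi$, and constants do not depend on $F$, $\psi$ or the variables.

\begin{defn}[Loss factors]\label{def:loss}
Fix an integer $e\ge0$. A \emph{loss factor} is a collection $\Lambda=(\Lambda_F)_F$ of the form
\[
\Lambda_F=\begin{cases}C&\text{if }e_F\le e,\\ C\,q^{\ord_F(c)}&\text{if }e_F>e,\end{cases}
\]
with positive integers $C$ and $c$. We write $A\asymp B$ if $A\le\Lambda B$ and $B\le\Lambda A$ for some loss factor $\Lambda$.
\end{defn}

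Thus $\Lambda_F=C$ unless $p_F\mid c$ and $e_F>e$. In particular, $\Lambda$ is of $\cC$-class. Products of loss factors are loss factors.

\begin{defn}[Standard classes]
A standard class \emph{of type} (a) consists of all $F$ whose residue characteristic is large enough for the data at hand. A standard class \emph{of type} (b) consists of all $F$ with a given residue characteristic $p$ and a given finite value of $e_F$.
\end{defn}

Each standard class is cut out by a sentence. Hence functions constructed separately on finitely many such classes can be glued.

\subsection{Results from model theory}
Integrals and sums of $\cCexp$-functions over some of their variables are given by $\cCexp$-functions wherever they converge absolutely \cite[Theorem 1.5.1]{CGH}. The $\cCexp$-conditions are closed under $\wedge$, $\vee$, $\forall$, and ``for all large enough $\lambda\in\VG$'' \cite[Propositions 1.3.1 and 1.4.1]{CGH}. We use these facts freely.

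\begin{prop}[Valued field variables]\label{prop:prep}
\leavevmode
\begin{enumerate}
\item A definable function $g\colon Y\to\VF$, with $Y\subset X\times\RF_*^*$, takes boundedly many values on each fiber $Y_x$.
\item Let finitely many definable sets $Y\subset\VF\times X\times\RF_*^*$ and finitely many definable functions on them be given. There is a definable map $\varphi\colon\VF\times X\to\RF_*^*\times\VG^*$ such that each non-empty fiber $B$ of each $\varphi(\cdot,x)$ is a point or a ball, with the following property. Each set $B\times\{(x,y)\}$ is contained in $Y$ or disjoint from it. In the first case, the given functions to $\VG$ or $\RF_n$ are constant on it, and each given function $f$ to $\VF$ satisfies
\[
|f(w,x,y)-f(w',x,y)|=\gamma\,|w-w'|\qquad(w,w'\in B)
\]
for some $\gamma\ge0$ independent of $w$ and $w'$.
\end{enumerate}
\end{prop}

This is cell decomposition with the Jacobian property, see \cite[Section 5]{CH}. The form above follows from \cite[Sections 2.3 and 3.1]{CHRV} by compactness. For each $y$ the stated properties hold on the balls $|n|$-next to a finite set, and the union of these finite sets over $y$ is finite. One takes for $\varphi$ the map attached to this union in the proof of \cite[Lemma 2.3.1(5)]{CHRV}.

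\begin{prop}[Value group variables]\label{prop:rect}
\leavevmode
\begin{enumerate}
\item Let $H\in\cCexp(\VG\times X)$ and finitely many definable functions $f\colon\VG\times X\to\VG$ be given. Then $\VG\times X$ is in definable bijection, over $X$, with a finite disjoint union of sets
\[
\{(u,z)\in\VG\times Z\mid 0\le u\le t(z)\},\qquad Z\subset\RF_*^*\times X,
\]
where $t$ is definable or identically $\infty$, and on each of which the following holds. Each $f$ is affine in $u$ with a constant integer slope, and
\[
H(u,z)=\sum_i c_i(z)\,u^{a_i}q^{b_iu}
\]
with $c_i\in\cCexp(Z)$ and distinct pairs $(a_i,b_i)\in\NN\times\ZZ$.
\item Let $f\colon\RF_*^*\times X\to\VG$ be definable. There are an integer $N\ge1$ and a finite definable partition of the domain such that, on each part, $0\le f(w,x)-f^0(x)\le\ord(N)$ for some definable $f^0\colon X\to\VG$.
\end{enumerate}
\end{prop}

This is \cite[Proposition 1.4.2]{CGH} and its proof, after an affine change of the variable. It rests on \cite[Corollaries 5.2.3 and 5.2.4]{CH}.

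In a standard class of type (b), every element of $\RF_n$ has a unique expansion $\sum_{i\le\ord n}[a_i]\varpi^i$ with Teichm\"uller representatives $[a_i]$. We call the $a_i\in k$ its \emph{digits}. In type (a) we have $\RF_n=\RF$ for all $n$ that occur.

\begin{lem}[Residue ring variables]\label{lem:res}
In a standard class, the following hold.
\begin{enumerate}
\item Taking digits identifies $\RF_n$ definably with a power of $\RF$.
\item For every definable $Y\subset X\times\RF^r$ there are a definable map $\xi\colon X\to\RF^*$ and a ring formula $\phi$ such that $Y_x=\{y\in k^r\mid\phi(\xi(x),y)\}$.
\item A definable function $X\times\RF^r\to\VG$ takes boundedly many values for each $x$.
\end{enumerate}
If $X$ is a point, then $\xi$ can be taken to consist of digits of angular components of fixed integers, and the values in \emph{(3)} lie in a finite set independent of $F$.
\end{lem}

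\begin{proof}
Consider type (b). The image of $\varpi$ in $\RF_n$ is definable. So is $a\mapsto[a]$, since $[a]=b^{p^m}$ for a fixed large $m$ and any lift $b$ of $a^{1/p^m}$. This gives (1). By the formulas for addition of Witt vectors, the digits of a sum or a product are polynomials in $p$-power roots of the digits of the arguments and of the digits of $p$.

Now eliminate the valued field quantifiers \cite[Theorem 5.1.1]{CH}. This requires symbols that link $\VG$ to $\RF_n$ through $\gamma\mapsto\varpi^\gamma \bmod n\cM$ for $\gamma\ge0$. As $\ord n$ is fixed in the class, these symbols can be removed by a finite case distinction. So every formula is a boolean combination of polynomial equations in the $\VF$-variables, Presburger formulas in the $\VG$-variables and in terms $\ord P$, and residue ring formulas in the residue variables and in terms $\ac_n P$. Here $P$ runs over integer polynomials in the $\VF$-variables. The same holds in type (a), with $n=1$.

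For (2), let $\xi(x)$ list the digits of $p$, of the terms $\ac_nP$ and of the residue coordinates of $x$, together with the truth values of the conditions on $x$ alone. For (3), note that for fixed $x$ the graph is a union of boundedly many products of a subset of $k^r$ and a subset of $\ZZ$. If $X$ is a point, the $P$ are integers, whose valuations are constant in the class. This gives the last assertion.
\end{proof}

\begin{lem}[Finite fields]\label{lem:ff}
Let $\phi(z,y)$ be a ring formula and let $k$ run over finite fields.
\begin{enumerate}
\item There are a constant $C$ and a definable integer $\delta(z)$ such that $C^{-1}q^{\delta(z)}\le\#\phi(z,k)\le Cq^{\delta(z)}$ whenever $\phi(z,k)\ne\emptyset$.
\item For large $q$, the characteristic function of $\phi$ is a fixed $\QQ$-linear combination of functions $\#V_{z,y}(k)$, where each $V$ is an affine scheme of finite type over the affine space with coordinates $z,y$ over $\ZZ$.
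\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the main theorem of \cite{CDM}. By Kiefe's theorem \cite{Kie}, for large $q$ the formula $\phi$ is equivalent to a boolean combination of formulas $\exists T\colon P(z,y,T)=0$. The linear combinations in (2) form a ring, which contains the characteristic function of $P(z,y,\cdot)\equiv0$. Off this set, the characteristic function of $\exists T\colon P=0$ is a polynomial in the number of roots of $P$, because that number is bounded.
\end{proof}

\section{Approximate suprema and norms}\label{sec:sup}

\subsection{Results about suprema and norms}
Let $W$ and $X$ be definable sets. We fix an arbitrary integer $e\ge0$, and loss factors refer to this $e$. The following two theorems apply in particular to $|H|^2$ for every $H\in\cCexp(W\times X)$.

\begin{thm}[Approximate suprema]\label{thm:sup}
Let $H\in\cCexp(W\times X)$ take non-negative real values. There are a non-negative $G\in\cCexp(X)$ and a loss factor $\Lambda$ such that
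\[
\sup_{w\in W}H(w,x)\le G(x)\le\Lambda\sup_{w\in W}H(w,x)
\]
whenever the supremum is finite. In particular, the factor is a constant for all $F$ of large residue characteristic and for all $F$ with $e_F\le e$. If $H$ is of $\cC$-class, then $G$ can be taken of $\cC$-class.
\end{thm}

\begin{thm}[Suprema up to $1+\eps$]\label{thm:eps}
Let $H\in\cCexp(W\times X)$ take non-negative real values, and let $\eps>0$. There are positive integers $m$ and $c$ and a non-negative $G\in\cCexp(X)$ such that, if $p_F\nmid c$ or $e_F\le e$, then
\[
\sup_{w\in W}H(w,x)\le G(x)^{1/m}\le(1+\eps)\sup_{w\in W}H(w,x)
\]
whenever the supremum is finite.
\end{thm}

The condition on the ramification is needed in both theorems.

\begin{thm}[Unbounded ramification]\label{thm:ram}
For every prime $p$ there is a non-negative $H\in\cC(\RF^5\times\VG)$ with the following property. There are no integers $m,C\ge1$ and no $G\in\cCexp(\VG)$ such that
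\[
\sup_wH(w,x)^m\le G(x)\le C\sup_wH(w,x)^m
\]
for all finite extensions $F$ of $\QQ_p$, all $\psi$ and all $x$.
\end{thm}

The function $G$ in Theorem \ref{thm:sup} depends on $e$. We do not know whether one $G$ can serve for all $F$ with a factor that depends only on $p_F$ and $e_F$.

To describe $L^s$-norms we need fractional powers of some simple functions. A \emph{weight} is a function $\mu=q^\alpha\beta_1\cdots\beta_r$, where $\alpha$ and the $\beta_i$ are definable functions to $\VG$ and $\beta_i\ge1$. We call these the ingredients of $\mu$. For $0<s\le\infty$, let $\cP_s(X)$ be the set of finite sums $\sum_jG_j\mu_j^{1/s}$ with non-negative $G_j\in\cCexp(X)$ and weights $\mu_j$ on $X$. If $1/s$ is an integer, and in particular if $s=\infty$, these are just the non-negative $\cCexp$-functions. By $\|\cdot\|_\infty$ we mean the supremum.

\begin{thm}[$L^s$-norms]\label{thm:Ls}
Let $H\in\cCexp(W\times X)$ and $0<s<\infty$. The set of $x$ with $\|H(\cdot,x)\|_s<\infty$ is a $\cCexp$-locus. On this locus, $\|H(\cdot,x)\|_s^2\asymp\Psi(x)$ for some $\Psi\in\cP_{s/2}(X)$. For $s=1$, the function $\Psi$ is of $\cCexp$-class.
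\end{thm}

Theorems \ref{thm:sup} and \ref{thm:Ls} are special cases of the following statement, which is suited to induction.

\begin{thm}[Approximate norms]\label{thm:gen}
Let $0<s\le\infty$ and $\Phi\in\cP_s(W\times X)$. The set of $x$ with $\|\Phi(\cdot,x)\|_s<\infty$ is a $\cCexp$-locus. On this locus, $\|\Phi(\cdot,x)\|_s\asymp\Psi(x)$ for some $\Psi\in\cP_s(X)$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:sup} and \ref{thm:Ls}]
For Theorem \ref{thm:Ls}, apply Theorem \ref{thm:gen} to $|H|^2$ with exponent $s/2$. For Theorem \ref{thm:sup}, take $s=\infty$ and multiply $\Psi$ by a loss factor.

If $H$ is of $\cC$-class, it does not depend on $\psi$. So we may replace $G$ by its average over the characters $\psi(u\,\cdot)$ with $u\in\cO^\times$. This average is of $\cC$-class, by \eqref{eq:form} and the formula
\begin{equation}\label{eq:avg}
\int_{\cO^\times}\psi(uz)\,|du|=1_{\cM}(z)-q^{-1}1_{\cO}(z).\qedhere
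\end{equation}
\end{proof}

We prove Theorems \ref{thm:gen} and \ref{thm:eps} in Section \ref{sec:proofs}, after treating each sort separately. The following observation is used twice.

\begin{lem}\label{lem:holder}
Let $h\ge0$ be a bounded function on a measure space of total mass at most $C$, and suppose that $\sup h^2\le C\int h^2$. For $0<s<\infty$, the quantities $\int h^s$ and $\sup h^s$ then agree up to a factor depending only on $C$ and $s$.
\end{lem}

\begin{proof}
If $\sup h=1$, the set where $h^2\ge1/(2C^2)$ has measure at least $1/(2C)$.
\end{proof}

\subsection{Valued field variables}
For $\kappa=1$ the next result is close to \cite[Proposition 2.2.1]{CGH}. Its proof, like that of Proposition \ref{prop:ff} below, bounds a maximum by a high moment through a count of dimensions. This idea appears in Barvinok's work \cite{Bar} on functions on orbits of compact groups.

\begin{prop}\label{prop:VF}
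Let $H\in\cCexp(\VF\times X)$ and let $\mu$ be a weight on $\VF\times X$. There is an integer $D$ such that for every $\kappa\ge1$ there is a definable map $\varphi\colon\VF\times X\to\RF_*^*\times\VG^*$ with the following properties. Each non-empty fiber $B$ of $\varphi(\cdot,x)$ is a point or a ball, the ingredients of $\mu$ are constant on $B$, and if $B$ is a ball, then
\[
\sup_{w\in B}|H(w,x)|^{2\kappa}\le\frac{(\kappa+1)^D}{\Vol(B)}\int_B|H(w,x)|^{2\kappa}\,|dw|.
\]
\end{prop}

\begin{proof}
Write $H$ as in \eqref{eq:form}. Let $D$ bound the number of values of $g(w,x,\cdot)$. Apply Proposition \ref{prop:prep}(2) to $Y$, $\tau$, $v$, the ingredients of $\mu$, the set defined by $g(w,x,y)=g(w,x,y')$, and the function
\[
(w,x,y_1,y_1',\dots,y_\kappa,y'_\kappa)\mapsto\sum_{i=1}^\kappa\bigl(g(w,x,y_i)-g(w,x,y_i')\bigr).
\]
On a ball $B$, the functions $g(\cdot,x,y)$ comprise at most $D$ distinct functions. So $H(\cdot,x)^\kappa$ is a linear combination of at most $(\kappa+1)^D$ functions of the form $\psi(g(\cdot,x,y_1)+\dots+g(\cdot,x,y_\kappa))$.

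The quotient of two of them is $\psi\circ f$, where $f$ is constant or multiplies distances by a constant. In the second case $f$ permutes sub-balls in the following sense: it maps $B$ onto a ball, and it induces bijections between the sub-balls of each given relative size. So it preserves the normalized Haar measures. Hence $\psi\circ f$ is constant or has mean zero.

Our functions are therefore pairwise proportional or orthogonal. They have absolute value $1$, so the Cauchy--Schwarz inequality gives the result.
\end{proof}

\subsection{Value group variables}
We need a refinement of \cite[Lemmas 2.2.3 and 2.2.4]{CGH}, which give part (1) below with an unspecified constant in place of $1+\eps$.

For integers $L\ge2$ and $t\ge0$, let $\Sigma_L(t)$ consist of the integers $u\in[0,t]$ with $\min(u,t-u)\le L^2$, together with the points $u_i=\lfloor it/L\rfloor$ for $0<i<L$. Put $\Sigma_L(\infty)=\{0,\dots,L^2\}$ and $\delta(u)=1+\min(u,t-u)$.

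\begin{lem}\label{lem:sample}
Fix finitely many pairs $(a_i,b_i)\in\NN\times\RR$. Let $q\ge2$ and $t\in\NN\cup\{\infty\}$, and let $h(u)=\sum_ic_iu^{a_i}q^{b_iu}$ with $c_i\in\CC$, for integers $0\le u\le t$. Below, $L$ and $C$ do not depend on $q$, $t$, the $c_i$, or $\rho$.
\begin{enumerate}
\item For each $\eps>0$ there is an $L$ such that $\sup|h|\le(1+\eps)\max_{\Sigma_L(t)}|h|$ whenever $h$ is bounded.
\item Fix $0<s<\infty$ and $r$ real numbers. Let $\rho$ be a product of $r$ affine functions with these slopes, each at least $1$ on $[0,t]$. There are $L$ and $C$ such that the sums
\[
\sum_{0\le u\le t}|h(u)|^s\rho(u)\qquad\text{and}\qquad\sum_{u\in\Sigma_L(t)}|h(u)|^s\rho(u)\delta(u)
\]
agree up to a factor $C$ whenever the first is finite.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h=h_-+h_0+h_+$ according to the sign of $b_i$. Let $S$ be the shift operator. The function $h_-$ is killed by a product $\prod_{i=1}^n(S-\lambda_i)$, where $n$ is fixed and $0<\lambda_i\le\theta_0<1$ with $\theta_0$ independent of $q$. Fix $\theta\in(\theta_0,1)$. With $f=(S-\lambda_n)h_-$ we have
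\[
h_-(u)=\lambda_n^uh_-(0)+\sum_{u'<u}\lambda_n^{u-1-u'}f(u').
\]
Induction on $n$ gives the first of the estimates
\begin{equation}\label{eq:decay}
|h_-(u)|\le CM_-\theta^u,\qquad|h_+(u)|\le CM_+\theta^{t-u}\qquad(0\le u\le t),
\end{equation}
where $M_-=\max_{0\le u<n}|h_-(u)|$ and $M_+=\max_{0\le u<n}|h_+(t-u)|$. The second follows by reflection when $t<\infty$, after adjusting $n$ and $\theta$.

Suppose first that $t<\infty$. We may assume $t>2L^2$, since otherwise $\Sigma_L(t)$ contains all points and $\delta$ is bounded. We take $L^2\ge n$, and $o(1)$ denotes a quantity that tends to zero uniformly as $L\to\infty$. Let $M_0$ be the maximum of $|h_0|$ on the real interval $[0,t]$. All norms on the polynomials of bounded degree on $[0,1]$ are equivalent. Hence $|h_0'|\le CM_0/t$ on $[0,t]$. Moreover, for a fixed $\eta>0$ there is an interval $J\subset[t/3,2t/3]$ of length $\eta t$ on which $|h_0|\ge\eta M_0$.

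(1) Let $m=\max_{\Sigma_L(t)}|h|$ and $M=M_-+M_0+M_+$. The points $u_i$ lie in $[L,t-L]$, and every point of $[0,t]$ is within $2t/L$ of one of them. So \eqref{eq:decay} gives $M_0\le m+o(1)M$. Evaluating near the end points gives $M_\pm\le m+M_0+o(1)M$. Hence $M\le6m$ for large $L$. For $u\notin\Sigma_L(t)$ we obtain $|h(u)|\le M_0+o(1)M\le(1+o(1))m$.

(2) Let $R=\max_{[0,t]}\rho$. We have $\rho(u')\le C(1+|u-u'|)^r\rho(u)$ on $[0,t]$, and $\rho\ge3^{-r}R$ on $J$. We compare both sums with
\[
N=M_-^s\rho(0)+M_+^s\rho(t)+M_0^sRt.
\]
By \eqref{eq:decay}, each is at most a constant times $N$, once $L$ is fixed.

Conversely, let $A$ be either sum. Evaluating at $0\le u<n$ gives
\[
M_-^s\rho(0)\le C\bigl(A+M_0^sR+M_+^s\theta^{st}R\bigr)\le CA+o(1)N,
\]
and likewise for $M_+^s\rho(t)$. For integers $u\in J$ we have
\[
M_0^sR\le C|h(u)|^s\rho(u)+Ct^r\theta^{st/3}N.
\]
For the first sum, add this over the integers in $J$. For the second, evaluate it at a point $u_i\in J$, which exists for large $L$ and satisfies $\delta(u_i)\ge t/3$. In both cases $M_0^sRt\le CA+o(1)N$. The constants in this paragraph do not depend on $L$, so $N\le CA$ for large $L$.

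Now let $t=\infty$. In (1), boundedness forces $h_+=0$ and $h_0$ constant. With $M_0=|h_0|$ we have $M_0\le|h(L)|+o(1)M_-$, and the argument above applies. In (2), finiteness forces $h\to0$, so $h=h_-$. Both sums are then comparable with $M_-^s\rho(0)$.
\end{proof}

\subsection{Sums over finite fields}
We consider two settings. In setting (a), $k$ is a finite field of large characteristic, $A=\Aff^1$, and $\chi$ is any nontrivial character of $A(k)=k$. In setting (b), $k$ has fixed characteristic $p$, and $A=\WW_r$ is the group of Witt vectors of a fixed length $r$. There $\chi=\chi_0\circ\Tr$, where $\chi_0$ is a character of $\WW_r(\FF_p)=\ZZ/p^r$.

Given ring formulas $\phi_1,\dots,\phi_N$, put
\[
S_l(\eta,w)=\sum_{y,v\,:\,\phi_l(\eta,w,y,v)}\chi(v)\qquad(\eta\in k^a,\ w\in k^b),
\]
where $y$ runs over a power of $k$ and $v$ runs over $A(k)$. Such sums were studied by Kowalski \cite{Kow}.

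\begin{prop}\label{prop:ff}
There are a finite ring-definable partition of $k^a\times k^b$ into sets $T_j$, and integers $d_j$, $C$, $D$ and $q_0(\kappa)$ for $\kappa\ge1$, all independent of $k$ and $\chi$, such that the following holds. For every $\eta\in k^a$ we have $\#T_{j,\eta}\le Cq^{d_j}$. If $q\ge q_0(\kappa)$, then every $\CC$-linear combination $h$ of the functions $S_l(\eta,\cdot)$ satisfies
\begin{equation}\label{eq:rh}
\max_{w\in T_{j,\eta}}|h(w)|^{2\kappa}\le2(\kappa+1)^D\,q^{-d_j}\sum_{w\in T_{j,\eta}}|h(w)|^{2\kappa}.
\end{equation}
\end{prop}

The coefficients of $h$ are arbitrary and may depend on $k$, $\chi$ and $\eta$. So \eqref{eq:rh} remains valid however much cancellation occurs in $h$.

\begin{proof}
\emph{Step 1: sheaves.} We work over $\ZZ[1/N_0]$ for a sufficiently divisible $N_0$ in setting (a), and over $\FF_p$ in setting (b). Fix a prime $\ell$ invertible in this base, and identify $\overline\QQ_\ell$ with $\CC$. Put $Z=\Aff^a\times\Aff^b$.

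By Lemma \ref{lem:ff}(2), for large $q$ each $S_l$ lies in the span of finitely many sums $\sum_{y\in V_{\eta,w}(k)}\chi(f(y))$. Here $\pi\colon V\to Z$ is affine of finite type and $f\colon V\to A$ is a morphism. Such a sum is the trace function of $R\pi_!f^*\cL_\chi$, where $\cL_\chi$ is the Artin--Schreier or Artin--Schreier--Witt sheaf. Let $K$ be the direct sum of these complexes on $Z_k$.

\emph{Step 2: the partition.} There is a finite partition of $Z$ into locally closed subschemes, independent of $k$ and $\chi$, on whose parts the cohomology sheaves of $K$ are lisse. In setting (b) this is clear, since $K$ comes from one of finitely many complexes on $Z$ over $\FF_p$.

In setting (a) it is the uniformity phenomenon of Katz and Laumon \cite{KL}, see also \cite{FK,BKW}. We recall the argument. Put $M=R(\pi,f)_!\overline\QQ_\ell$ on $Z\times\Aff^1$, so that $R\pi_!f^*\cL_\chi=R\mathrm{pr}_!(M\otimes\cL_\chi)$. Let $Z'\subset Z$ be integral and closed, with generic point of characteristic zero. It has a regular dense open subset $Z_0$ with a divisor $\Delta\subset\Aff^1_{Z_0}$, finite \'etale over $Z_0$, such that each $\mathcal H^i(M)$ is lisse on $\Delta$ and on its complement.

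By Abhyankar's lemma \cite[Exp.\ XIII]{SGA1}, these sheaves are tamely ramified on every geometric fiber of the complement. After tensoring with $\cL_\chi$, the Swan conductor is therefore zero along $\Delta$ and equal to the rank at infinity. By Deligne's semicontinuity theorem \cite[Th\'eor\`eme 2.1.1 and Corollaire 2.1.2]{Lau}, the direct images with compact support from the complement are lisse on $(Z_0)_k$. So are those from $\Delta$. Noetherian induction, with $N_0$ enlarged finitely often, gives the partition.

We refine it to get smooth fibers over $\Aff^a$. A variety over a perfect field is a finite disjoint union of smooth equidimensional subvarieties. Apply this over the perfect closure of a generic point of the base, descend to a finite purely inseparable extension, spread out, and use Noetherian induction again. We obtain a morphism $B\to\Aff^a$ of finite type, bijective on points over finite fields, and a refinement of our partition over $B$ into subschemes $\mathbf T_j\subset\Aff^b_B$ that are smooth over $B$ of pure relative dimension $d_j$. Let $T_j$ be the image of $\mathbf T_j(k)$ in $k^a\times k^b$. These sets are ring-definable.

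Fix $k$, $\chi$, $\eta$ and $j$, and put $d=d_j$. Let $\mathbf T$ be the fiber of $\mathbf T_j$ over $\eta$, so that $T_{j,\eta}=\mathbf T(k)$. It is defined by boundedly many equations and inequations of bounded degree, so $\#\mathbf T(k)\le Cq^d$. Let $\cF$ be the direct sum of the cohomology sheaves of $K|_{\mathbf T}$. It is lisse, and it is mixed by \cite[Th\'eor\`eme 3.3.1]{Del}.

\emph{Step 3: Betti numbers.} We use Sawin's complexity \cite{Saw}, which bounds ranks and sums of Betti numbers with compact support. The complexity of $\cL_\chi$ is bounded, as is that of varieties and morphisms given by boundedly many polynomials of bounded degree. Bounded complexity is preserved by the six operations, and by passing to the geometric Jordan--H\"older factors of the perverse cohomology \cite[Theorems 6.8 and 6.15, Propositions 6.21 and 7.5]{Saw}. On $\mathbf T$, the perverse cohomology of $K$ is its ordinary cohomology up to a shift.

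Hence there are $R$ and $B_\kappa$, independent of $k$, $\chi$ and $\eta$, with the following properties. The rank of $\cF$ is at most $R$. If $\sigma$ and $\sigma'$ are geometrically irreducible constituents of $\cF^{\otimes\kappa}$ on a geometric component of $\mathbf T$, then the Betti numbers with compact support of $\sigma\otimes\sigma'^\vee$ have sum at most $B_\kappa$.

\emph{Step 4: the estimate.} Let $U$ be the connected component of $\mathbf T$ that contains a point of $\mathbf T(k)$ where $|h|$ is maximal. It is smooth and has a rational point, so it is geometrically irreducible. The arithmetically irreducible constituents of $\cF|_U$ are pure \cite[Th\'eor\`eme 3.4.1]{Del}. Twist each of them to weight zero, and let $\cG$ be their direct sum. On $U(k)$, the function $h^\kappa$ is a linear combination of the trace functions $t_\sigma$ of the arithmetically irreducible constituents $\sigma$ of $\cG^{\otimes\kappa}$.

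If such a $\sigma$ is not geometrically irreducible, then $t_\sigma=0$ on $U(k)$. Indeed, by Clifford theory the Frobenius at a rational point permutes the geometric isotypic components transitively, so its trace vanishes if there are several. If there is only one, Frobenius acts on the matrix algebra of geometric endomorphisms by an inner automorphism. By Schur's lemma it fixes only scalars, so this algebra has dimension one.

Geometrically isomorphic $\sigma$ that are geometrically irreducible have proportional trace functions on $U(k)$. Thus
\[
h^\kappa=\sum_{\sigma\in I}b_\sigma t_\sigma\quad\text{on }U(k),
\]
where the $\sigma\in I$ are pure of weight zero, geometrically irreducible, and pairwise not geometrically isomorphic.

The matrix coefficients of these representations of the geometric fundamental group are linearly independent. They are homogeneous polynomials of degree $\kappa$ in the at most $R^2$ matrix coefficients of $\cG$. So $\sum_{\sigma\in I}(\rk\sigma)^2\le(\kappa+1)^{R^2}$. Since $|t_\sigma|\le\rk\sigma$, we get
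\[
\max_{U(k)}|h|^{2\kappa}\le(\kappa+1)^{R^2}\sum_{\sigma\in I}|b_\sigma|^2.
\]
On the other hand, $H^{2d}_c(U_{\bar k},\sigma\otimes\sigma'^\vee)$ is $\overline\QQ_\ell(-d)$ if $\sigma=\sigma'$, and zero for distinct $\sigma,\sigma'\in I$. The other cohomology groups have weights at most $2d-1$ by \cite[Th\'eor\`eme 3.3.1]{Del}. The trace formula gives
\[
\Bigl|q^{-d}\sum_{w\in U(k)}t_\sigma(w)\overline{t_{\sigma'}(w)}-\delta_{\sigma\sigma'}\Bigr|\le B_\kappa q^{-1/2}.
\]
As $\#I\le R^\kappa$, for $q\ge(2R^\kappa B_\kappa)^2$ we obtain $q^{-d}\sum_{U(k)}|h|^{2\kappa}\ge\frac12\sum_\sigma|b_\sigma|^2$. This proves \eqref{eq:rh} with $D=R^2$.
\end{proof}

\subsection{Residue ring variables}
The parameter $\eta$ needed to apply Proposition \ref{prop:ff} to a $\cCexp$-function cannot always be chosen definably. In small residue characteristic it also depends on $\psi$. We therefore average over all suitable choices.

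\begin{prop}\label{prop:RF}
Let $W$ be a product of residue rings, let $H\in\cCexp(W\times X)$, and fix a standard class. There are a power $E$ of $\RF$, a non-negative $\omega\in\cCexp(E\times X)$, a finite definable partition of $W\times E\times X$ into sets $T_j$, and integers $d_j$, $C$, $D$, $q_0(\kappa)$ such that, for $F$ in the class:
\begin{enumerate}
\item $1\le\sum_{\eta\in E}\omega(\eta,x)\le C$ and $\#T_{j,\eta,x}\le Cq^{d_j}$;
\item if $\omega(\eta,x)\ne0$ and $q\ge q_0(\kappa)$, then \eqref{eq:rh} holds for $h=H(\cdot,x)$ on $T_{j,\eta,x}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $H$ as in \eqref{eq:form}, and identify the residue rings with powers of $\RF$. Put $\chi(v)=\psi(v/n)$, a character of $\RF_n$. For fixed $x$, the map $(\tau,g)$ takes at most $N$ values on the set $Y_x$ of pairs $(w,y)$, by Proposition \ref{prop:prep}(1) and Lemma \ref{lem:res}(3). For $z\in Y_x$, put
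\[
S_z(w)=\sum_y\chi(v(w,x,y)),
\]
summed over those $y$ for which $(w,y)$ lies in the same fiber of $(\tau,g)$ as $z$. Put $S_z=0$ for $z\notin Y_x$.

Let $E'_x$ be the set of tuples $(z_1,\dots,z_N)$ that meet every non-empty fiber. It is a non-empty definable set. For each of its elements, $H(\cdot,x)$ is a linear combination of the $S_{z_l}$. By Lemma \ref{lem:res}(2), the relation between $z$, $w$, $y$ and $v$ that describes $S_z$ is given by a ring formula with a definable parameter $\xi(x)$. By the same lemma and Lemma \ref{lem:ff}(1), the function $\omega'=Cq^{-\delta(x)}1_{E'_x}$ has total mass between $1$ and $C^2$, for a suitable constant $C$ and a definable $\delta$.

In type (a), $\chi$ is a nontrivial character of $k$. We apply Proposition \ref{prop:ff} with $\eta=(\xi,z_1,\dots,z_N)$. We let $\omega$ be $\omega'$ where $\xi=\xi(x)$, and zero elsewhere.

In type (b), let $r=1+v_p(n)$. Then $\RF_n$ is a $\WW_r(k)$-module, and $\chi$ has order exactly $p^r$. Consider the $\WW_r(k)$-linear maps $\lambda\colon\RF_n\to\WW_r(k)$. Through their values on the powers of $\varpi$ they form a definable subset of $\RF^*$, and $\lambda(v)$ is polynomial in these values and in the digits of $v$. The trace form of $\WW_r(k)$ over $\ZZ/p^r$ is perfect. Hence $\lambda\mapsto\Tr\circ\lambda$ is a bijection onto $\mathrm{Hom}(\RF_n,\ZZ/p^r)$. The kernel of $\Tr$ is the image of $\mathrm{Frob}-1$, so it is definable. Therefore
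\[
\omega''(\lambda)=p^r\,q^{-1-\ord n}\sum_{v\in\RF_n,\ \Tr\lambda(v)=0}\chi(v)
\]
is of $\cCexp$-class.

This function vanishes unless $\chi$ is trivial on the kernel of $\Tr\circ\lambda$. In that case $\Tr\circ\lambda$ is onto, because $\chi$ has order $p^r$. So $\omega''(\lambda)=1$ and $\chi=\chi_0\circ\Tr\circ\lambda$ for a character $\chi_0$ of $\ZZ/p^r$. There are exactly $p^r-p^{r-1}$ such $\lambda$. For each of them, the $S_{z_l}$ are sums as in setting (b) of Proposition \ref{prop:ff}, with parameter $\eta=(\xi,z_1,\dots,z_N,\lambda)$. We apply that proposition, and let $\omega$ be $\omega'\omega''$ where $\xi=\xi(x)$, and zero elsewhere.
\end{proof}

\subsection{Proof of Theorems \ref{thm:gen} and \ref{thm:eps}}\label{sec:proofs}
Extending by zero, we may assume that $W$ is a product of sorts. We remove first its $\VF$-variables, then its $\VG$-variables, and finally all residue variables at once. While one variable is being removed, the others are regarded as part of $x$.

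\begin{proof}[Proof of Theorem \ref{thm:gen}]
The norm of a finite sum of non-negative functions is comparable with the sum of their norms. So at each stage we may assume $\Phi=H\mu^{1/s}$ with $H\ge0$.

\emph{Removing a $\VF$-variable.} Take $\varphi$ from Proposition \ref{prop:VF} with $\kappa=1$. For $v$ in the image of $\varphi(\cdot,x)$, let $B$ be the fiber over $v$. Let $H'(v,x)$ be the mean of $H$ on $B$, or its value if $B$ is a point. This is a non-negative $\cCexp$-function. By Lemma \ref{lem:holder}, on a ball $B$ the supremum of $H$ is comparable with $H'$, and for $s<\infty$ the mean of $H^s$ is comparable with $H'^s$.

For $s=\infty$ put $\Phi'=H'$. For $s<\infty$ put $\Phi'=H'\cdot(\mu\Vol(B))^{1/s}$. In this case the fibers that are points contribute zero, and their union is countable. On the other fibers, $\mu\Vol(B)$ is a weight in $(v,x)$. So $\Phi'$ is in $\cP_s$ and $\|\Phi(\cdot,x)\|_s\asymp\|\Phi'(\cdot,x)\|_s$, with infinite values allowed. By Tonelli's theorem, we have replaced one $\VF$-variable by residue and $\VG$-variables.

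\emph{Removing a $\VG$-variable.} All remaining variables of $W$ are now discrete. Apply Proposition \ref{prop:rect}(1) to $H$ and the ingredients of $\mu=q^\alpha\prod\beta_i$. This introduces new residue variables, and we may treat each of the resulting sets separately. On one of them, let $a$ be the slope of $\alpha$, and put
\[
h(u)=H(u,z)\,q^{au/s},\qquad\rho(u)=\prod_i\beta_i(u,z).
\]
Then $\Phi(u,z)=q^{\alpha(0,z)/s}\,h(u)\,\rho(u)^{1/s}$.

If $t$ is finite, so is the norm in $u$. If $t=\infty$, the norm is finite exactly when $c_i(z)=0$ for all $i$ with $b_i+a/s\ge0$, except that a constant term is allowed when $s=\infty$. This is a $\cCexp$-condition on $z$. Where it holds, Lemma \ref{lem:sample} gives
\[
\|\Phi(\cdot,z)\|_s\asymp\Phi'(z):=\sum_{u\in\Sigma_L(t(z))}H(u,z)\bigl(\mu(u,z)\delta(u)\bigr)^{1/s}.
\]
The points of $\Sigma_L(t(z))$ are given by finitely many definable functions of $z$, so $\Phi'\in\cP_s(Z)$.

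The full norm of $\Phi$ is finite if and only if the above condition holds for all values of the remaining variables and the norm of $\Phi'$ in these variables is finite. By induction this is a $\cCexp$-condition, and where it holds the two norms are comparable.

\emph{Removing the residue variables.} Let $W=\prod_i\RF_{n_i}$. The norm is now always finite. We first remove the weight. Apply Proposition \ref{prop:rect}(2) to each ingredient $f$ of $\mu$. If $e_F\le e$, then $\ord N\le K:=\lceil e\log_2N\rceil$. Refine the partition according to the value of $\min(f-f^0,K)$, and add this value to $f^0$. Then $f=f^0$ if $e_F\le e$, and $0\le f-f^0\le\ord N$ in general. For $f=\beta_i$ we also replace $f^0$ by $\max(f^0,1)$. Since $1+\ord N\le q^{\ord N}$, on each part we have $\mu(w,x)\asymp\mu^0(x)$ for a weight $\mu^0$ on $X$. So we may assume $\mu=1$.

Choose a positive multiple $c$ of all the $n_i$ such that Proposition \ref{prop:RF} in type (a) applies whenever $p_F\nmid c$. Apply the proposition also to the finitely many classes of type (b) with $p_F\mid c$ and $e_F\le e$. In each of these classes, for $q\ge q_0(1)$, put
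\[
\Psi(x)=\sum_jq^{d_j/s}\sum_{\eta\in E}\omega(\eta,x)\,q^{-d_j}\sum_{w\in T_{j,\eta,x}}H(w,x).
\]
Suppose $\omega(\eta,x)\ne0$. Apply Lemma \ref{lem:holder} to $q^{-d_j}$ times the counting measure on $T_{j,\eta,x}$. It shows that $q^{d_j/s}q^{-d_j}\sum_{T_{j,\eta,x}}H$ agrees up to a constant with the $s$-norm of $H$ on $T_{j,\eta,x}$. Summing over $j$ and then over $\eta$ gives $\Psi(x)\asymp\|H(\cdot,x)\|_s$.

For all other $F$, put $\Psi(x)=\sum_wH(w,x)$. It suffices to see that $\#W=\prod_iq^{1+\ord n_i}$ is then bounded by a loss factor. If $F$ lies in one of the above classes and $q<q_0(1)$, it is bounded by a constant. Otherwise $p_F\mid c$ and $e_F>e$, and it is at most $q^{\ord c'}$ with $c'=\prod_i(cn_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
It is enough to obtain $G^{1/m}$ within a factor $1+\eps$ of the supremum on either side. Indeed, for large $l$ one can then replace $G$ by $\lceil(1+\eps)^{ml}\rceil G^l$ and $m$ by $ml$. A maximum of $J$ non-negative functions $G_j$ is within a factor $J^{1/l}$ of $(\sum_jG_j^l)^{1/l}$. So we may work piecewise, and it suffices to carry out each of the three steps above with a factor arbitrarily close to $1$.

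For a $\VF$-variable, use Proposition \ref{prop:VF} with large $\kappa$, and let $H'$ be the mean of $H^{2\kappa}$ on the fibers of $\varphi$. Then $(\sup H')^{1/2\kappa}$ is within a factor $(\kappa+1)^{D/2\kappa}$ of $\sup H$.

For a $\VG$-variable, use Proposition \ref{prop:rect}(1) and Lemma \ref{lem:sample}(1) to replace $H$ by its values at the points of $\Sigma_L(t(z))$.

For the residue variables, we work in one of finitely many standard classes, as before. Put
\[
G_\kappa(x)=\sum_j\sum_{\eta\in E}\omega(\eta,x)\,q^{-d_j}\sum_{w\in T_{j,\eta,x}}H(w,x)^{2\kappa}.
\]
For $q\ge q_0(\kappa)$, Proposition \ref{prop:RF} gives
\[
\frac{\max_wH^{2\kappa}}{2(\kappa+1)^D}\le G_\kappa\le C'\max_wH^{2\kappa},
\]
with $C'$ and $D$ independent of $\kappa$. So $G_\kappa^{1/2\kappa}$ is as close as we wish to the maximum, for a large $\kappa$ that we now fix. For $q<q_0(\kappa)$ the size of $W$ is bounded in the class. We take $m=2\kappa l$ with $l$ large, and let $G$ be $G_\kappa^l$ if $q\ge q_0(\kappa)$ and $\sum_wH^m$ otherwise.
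\end{proof}

\section{Limits of functions}\label{sec:lim}

\subsection{Convergence in $L^s$ and transfer}
The next theorem needs no bound on the ramification, since a loss factor does not affect convergence. As in \cite{CGH}, a sequence converges in $L^s$ if its difference with the limit eventually has finite norm and this norm tends to zero.

\begin{thm}[$L^s$-convergence]\label{thm:conv}
Let $1\le s<\infty$ and $H\in\cCexp(X\times\VF^n\times\VG_{\ge0})$. The set of $x$ for which $H(x,\cdot,\lambda)$ converges in $L^s$ as $\lambda\to\infty$ is a $\cCexp$-locus.
\end{thm}

\begin{proof}
By \cite[Theorem 3.2.1(2)]{CGH}, there is a $\cCexp$-function on $X\times\VF^n$ that equals the $L^s$-limit whenever the limit exists. After subtracting it, we need only consider convergence to zero.

Let $\Psi(x,\lambda)$ be given by Theorem \ref{thm:Ls}. The sequence tends to zero if and only if $\|H(x,\cdot,\lambda)\|_s<\infty$ for all large $\lambda$ and $\Psi(x,\lambda)\to0$. The first of these is a $\cCexp$-condition.

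For the second, fix $F$, $\psi$ and $x$. By Proposition \ref{prop:rect}(1), up to a finite set, $\NN$ is a finite union of arithmetic progressions on which each summand of $\Psi$ has the form $h\rho^{2/s}$, with $h$ and $\rho\ge1$ as in Lemma \ref{lem:sample}. If such a function tends to zero, then $h=h_-$, so it decays exponentially. Hence $\Psi(x,\lambda)\to0$ if and only if $\|\Psi(x,\cdot)\|_{s/2}<\infty$. This is a $\cCexp$-condition by Theorem \ref{thm:gen}.
\end{proof}

\begin{cor}[Transfer]\label{cor:trans}
Fix $H$ and $s$ as in Theorem \ref{thm:Ls}, or as in Theorem \ref{thm:conv}. For $F$ of large residue characteristic, whether $L^s$-integrability, respectively $L^s$-convergence, holds for all $x$ and all $\psi$ depends only on the isomorphism class of the residue field.
\end{cor}

\begin{proof}
Apply the transfer principle for $\cCexp$-conditions \cite[Theorem 1.3.3]{CGH}.
\end{proof}

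\section{Unbounded ramification}\label{sec:ram}

We prove Theorem \ref{thm:ram}. In highly ramified fields, a single formula defines arbitrarily large finite subfields of the residue field. A supremum over such a subfield imitates the maximum norm on $\RR^N$, whereas a $\cCexp$-function imitates a polynomial.

\subsection{Defining subfields of the residue field}
Fix $p$. For $j,n\ge1$, let $F_{j,n}=\QQ_{p^{jn}}(\varpi)$, where $\QQ_{p^{jn}}$ is unramified of degree $jn$ over $\QQ_p$ and $\varpi^{p^{2j}}=p$. The use of Artin--Schreier equations below goes back to Pheidas \cite{Phe}. Kartas \cite{Kar} adapted it to highly ramified $p$-adic fields.

\begin{lem}\label{lem:subfield}
There is a definable family of sets $S_x\subset\RF$, for $x\in\VG$, such that $S_{p^j}=\FF_{p^j}$ in $F_{j,n}$ for all $j$ and $n$.
\end{lem}

\begin{proof}
Put $\wp(y)=y^p-y$ and $\mathcal B=\wp(F)+\cM^{-1}$. Let $S_x$ be the set of residues of the elements $A\in\cO$ that satisfy the following conditions.
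\begin{enumerate}
\item[(i)] $Au\in\mathcal B$ for all $u\in\mathcal B$ with $\ac_p(u)=1$ and $-\ord p\le\ord u<0$.
\item[(ii)] $A(u-u')\in\wp(F)+\cO$ for all $u,u'$ with $\ac_p(u)=\ac_p(u')=1$, $\ord u=-x$ and $\ord u'=-1$.
\end{enumerate}
Let $F=F_{j,n}$, $x=p^j$, and $N=p^{2j}=\ord p$. We have $\cO/p\cO=k[\varpi]/(\varpi^N)$. Write $A\equiv\sum_{i<N}A_i\varpi^i$, and write elements of $p^{-1}\cO/\cO$ as $z=\sum_{i=1}^Nz_i\varpi^{-i}$. The elements $u$ and $u'$ in (i) and (ii) are congruent modulo $\cO$ to powers of $\varpi$.

If $\wp(y)\in p^{-1}\cO$, then $\ord y\ge-N/p$. Modulo $\cO$, the resulting values are the sums of elements $b^p\varpi^{-pi}-b\varpi^{-i}$ with $b\in k$ and $1\le i\le N/p$. For $\nu$ prime to $p$, put
\[
\lambda_\nu(z)=\sum_{l\ge0}z_{\nu p^l}^{1/p^l}.
\]
Then $z\in\wp(F)+\cO$ if and only if all $\lambda_\nu(z)$ vanish, and $z\in\mathcal B$ if and only if $\lambda_\nu(z)=0$ for all $\nu>1$. So (i) says that $\lambda_\nu(A\varpi^{-m})=0$ for all $\nu>1$ and all powers $m\le N$ of $p$. Teichm\"uller representatives satisfy this.

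We claim that (i) implies $A_i=0$ whenever $0<i<p^{2j-v-1}$, where $v=v_p(i)$. We use induction on $v$. Put $m=p^{2j-v}$, so that $p^v\le i<m/p$. Then $m-i=\nu p^v$ with $p\nmid\nu$. Since $m-i>m/p$, we have $\nu>1$ and $\nu p^{v+1}>m$. Therefore
\[
0=\lambda_\nu(A\varpi^{-m})=\sum_{l=0}^vA_{m-\nu p^l}^{1/p^l}.
\]
For $l<v$, the index $m-\nu p^l$ is positive, has $p$-adic valuation $l$, and is less than $m\le p^{2j-l-1}$. These terms vanish by induction, so $A_i=0$.

In particular, $A_i=0$ for $0<i<p^j$. Condition (ii) now says that $\lambda_1(A_0\varpi^{-p^j}-A_0\varpi^{-1})=A_0^{1/p^j}-A_0$ vanishes, that is, $A_0\in\FF_{p^j}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ram}}
For $w\in\RF^5$, let $E_w$ be the Weierstrass cubic with coefficients $w$, and put $a(w)=q+1-\#E_w(k)$. Define
\[
H(w,x)=\begin{cases}4q-a(w)^2&\text{if }w\in S_x^5\text{ and }E_w\text{ is smooth},\\0&\text{otherwise.}\end{cases}
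\]
This function is of $\cC$-class, and it is non-negative by Hasse's theorem. Suppose that $m$, $C$ and $G$ as in the theorem exist. Averaging over $\psi$ with \eqref{eq:avg}, we may assume $G\in\cC(\VG)$. We fix $j$ and $x=p^j$, and let $F=F_{j,n}$ vary with $n$.

\emph{Step 1: the supremum.} Let $E$ be an elliptic curve over $\FF_{p^j}$, with Frobenius eigenvalues $\alpha$ and $\bar\alpha$, where $\alpha=p^{j/2}\exp(i\theta)$. Its value under $H$ is $4q\sin^2(n\theta)$. If $E$ is supersingular, then $\alpha/\bar\alpha$ is a root of unity. If $E$ is ordinary, then $K=\QQ(\alpha)$ is imaginary quadratic, $p$ splits in $K$, and $(\alpha)=\mathfrak p^j$ for a prime $\mathfrak p\mid p$. In this case $\alpha/\bar\alpha$ is not a root of unity, and $K$ determines it up to inversion and roots of unity.

Let $K_1,\dots,K_N$ be the distinct fields that occur, and choose corresponding $\alpha_l$ and $\theta_l$. For all multiples $n$ of some $n_0$, we obtain
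\[
\sup_wH(w,x)=4q\max_{1\le l\le N}\sin^2(n\theta_l).
\]
In $\overline\QQ^\times\otimes\QQ$, the elements $\alpha_l/\bar\alpha_l$ are nonzero eigenvectors of the Galois group, with distinct quadratic characters. So they are linearly independent. Hence $\theta_1,\dots,\theta_N,\pi$ are linearly independent over $\QQ$.

By Deuring's theory \cite{Deu}, every imaginary quadratic field in which $p$ splits occurs for some ordinary curve over $\overline\FF_p$. So $N$ is as large as we wish for a suitable $j$.

\emph{Step 2: the function $G$.} The fields $F_{j,n}$ lie in one standard class of type (b). In them, the digits of angular components of integers lie in $\FF_p$ and do not depend on $n$. By Lemma \ref{lem:res}, the value $G(x)$ is a product of factors $(1-q^{-a})^{-1}$ with $a>0$, times a fixed $\ZZ$-linear combination of terms $q^b\,\#Y(k)$. Here $b\in\ZZ$, and $Y$ is ring-definable over $\FF_p$. By Lemma \ref{lem:ff}(2) and the rationality of zeta functions \cite{Dw},
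\[
(4q)^{-m}G(x)=(1+o(1))\sum_ic_i\gamma_i^n\qquad(n\to\infty)
\]
for finitely many complex numbers $c_i$ and $\gamma_i$. The left hand side is bounded, so we may assume $|\gamma_i|\le1$. At the cost of an additive error $o(1)$, we may also discard the terms with $|\gamma_i|<1$.

Let $\Gamma$ be the closure of the group generated by
\[
g=\bigl((\exp(in_0\theta_l))_l,\ (\gamma_i^{n_0})_i\bigr)
\]
in a product of circles. Every point of $\Gamma$ is a limit of powers $g^n$ with $n\to+\infty$. By Kronecker's theorem, $\Gamma$ maps onto the product of the first $N$ circles. So the exponential map from $\RR^N$ to this product lifts to a continuous homomorphism $\RR^N\to\Gamma$. Pulling back the linear function with coefficients $c_i$, we obtain a real analytic function $P$ on $\RR^N$ with
\[
\max_l\sin^{2m}(v_l)\le P(v)\le C\max_l\sin^{2m}(v_l).
\]
The term of degree $2m$ in its Taylor expansion at the origin is a polynomial $P_0$ with
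\[
\|v\|_\infty^{2m}\le P_0(v)\le C\|v\|_\infty^{2m}.
\]

\emph{Step 3: symmetrization.} Following Minsky and Papert \cite{MP}, let $Q(l)$ be the average of $P_0$ over the vectors in $\{0,1\}^N$ with exactly $l$ ones. This is a polynomial in $l$ of degree at most $2m$. It satisfies $Q(0)=0$ and $1\le Q(l)\le C$ for $1\le l\le N$.

Assume $N\ge2m$, put $h=\lfloor N/2m\rfloor$, and interpolate $Q$ at $0,h,\dots,2mh$. The Lagrange polynomials attached to the nonzero nodes vanish at $0$, so their values at $1$ are $O_m(1/h)$. Hence $1\le Q(1)=O_m(C/N)$. This is a contradiction for large $N$. \qed

\begin{rem}\label{rem:sharp}
The same argument applies with the equations of $N$ elliptic curves as the parameter $x\in\RF^{5N}$, and with the unramified extensions of $\QQ_p$ for one large $p$. It shows that the constant in Theorem \ref{thm:sup}, and the exponent $m$ in Theorem \ref{thm:eps}, must depend on $H$ even in large residue characteristic. For formally non-negative functions, the absence of a universal constant was shown in \cite[Section 3]{CGlH}.

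Non-negativity cannot be dropped from Theorem \ref{thm:sup} either. For an ordinary curve $E_x$, the maximum of $a(x)$ and $-a(x)$ is $2\sqrt q\,|\cos(n\theta)|$. Step 2 would then produce a real analytic function comparable with $|\cos v|$. No such function exists, since it would be non-negative with a simple zero.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bar} A. Barvinok, \emph{Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits}, Found. Comput. Math. \textbf{2} (2002), 393--412.

\bibitem{BKW} D. Bonolis, E. Kowalski and K. Woo, \emph{Stratification theorems for exponential sums in families}, arXiv:2506.18299.

\bibitem{BSV} T. Buggenhout, M. Stout and L. Vandebrouck, \emph{Approximating parametric suprema for constructible and power-constructible functions}, arXiv:2602.23126.

\bibitem{CDM} Z. Chatzidakis, L. van den Dries and A. Macintyre, \emph{Definable sets over finite fields}, J. Reine Angew. Math. \textbf{427} (1992), 107--135.

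\bibitem{CGlH} R. Cluckers, I. Glazer and Y. I. Hendel, \emph{A number theoretic characterization of $E$-smooth and (FRS) morphisms: estimates on the number of $\ZZ/p^k\ZZ$-points}, Algebra Number Theory \textbf{17} (2023); arXiv:2103.00282.

\bibitem{CGH} R. Cluckers, J. Gordon and I. Halupczok, \emph{Uniform analysis on local fields and applications to orbital integrals}, Trans. Amer. Math. Soc. Ser. B \textbf{5} (2018), 125--166.

\bibitem{CH} R. Cluckers and I. Halupczok, \emph{Integration of functions of motivic exponential class, uniform in all non-archimedean local fields of characteristic zero}, J. \'Ec. polytech. Math. \textbf{5} (2018), 45--78.

\bibitem{CHRV} R. Cluckers, I. Halupczok, S. Rideau-Kikuchi and F. Vermeulen, \emph{Hensel minimality II: Mixed characteristic and a diophantine application}, Forum Math. Sigma \textbf{11} (2023); arXiv:2104.09475.

\bibitem{CL} R. Cluckers and F. Loeser, \emph{Constructible exponential functions, motivic Fourier transform and transfer principle}, Ann. of Math. (2) \textbf{171} (2010), 1011--1065.

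\bibitem{Del} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{Deu} M. Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Univ. Hamburg \textbf{14} (1941), 197--272.

\bibitem{Dw} B. Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960), 631--648.

\bibitem{FK} \'E. Fouvry and N. Katz, \emph{A general stratification theorem for exponential sums, and applications}, J. Reine Angew. Math. \textbf{540} (2001), 115--166.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Kar} K. Kartas, \emph{An undecidability result for the asymptotic theory of $p$-adic fields}, arXiv:2105.03771.

\bibitem{KL} N. Katz and G. Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES \textbf{62} (1985).

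\bibitem{Kie} C. Kiefe, \emph{Sets definable over finite fields: their zeta-functions}, Trans. Amer. Math. Soc. \textbf{223} (1976), 45--59.

\bibitem{Kow} E. Kowalski, \emph{Exponential sums over definable subsets of finite fields}, Israel J. Math. \textbf{160} (2007), 219--251.

\bibitem{Lau} G. Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P. Deligne)}, Ast\'erisque \textbf{82--83} (1981), 173--219.

\bibitem{MP} M. Minsky and S. Papert, \emph{Perceptrons}, MIT Press, 1969.

\bibitem{Phe} T. Pheidas, \emph{An undecidability result for power series rings of positive characteristic}, Proc. Amer. Math. Soc. \textbf{99} (1987), 364--366.

\bibitem{Saw} W. Sawin, with A. Forey, J. Fres\'an and E. Kowalski, \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. \textbf{36} (2023), 653--726.

\end{thebibliography}
\end{document}
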